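\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,dx}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\tv}{\tilde v}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}
\setlist{itemsep=0.2em,topsep=0.4em}

\begin{document}
\title{Stream Tubes and the Stationary Navier--Stokes\\
Liouville Problem for Flows with Swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}
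\maketitle

\begin{abstract}
We study smooth stationary Navier--Stokes flows in $\R^3$ that tend to
zero at infinity. We prove that an axisymmetric flow with arbitrary
swirl is trivial if its vorticity $\omega$ lies in $L^{s,\infty}$ for
some $1<s\le1.92$, if $\int(1+r)^{1/8}|\omega|^2<\infty$, where $r$ is
the distance to the axis, or if $\omega=O(|x|^{-\beta})$ with
$\beta>14/9$. The symmetry is needed only asymptotically. Under an
area bound on the swirl-dominated part of the stream surfaces, we
reach the whole range $\beta>3/2$ that corresponds to a finite
Dirichlet integral. The proof cuts the flow off along a thin stream
tube. A pair of matched cutoffs cancels the exchange of energy between
the swirl and the meridional flow exactly. Since the pressure is never
used, the argument also gives an energy equality for forced flows.
The Liouville problem without an additional hypothesis is not settled
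here.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $(v,p)$ be a smooth solution of
\begin{equation}
 -\Delta v+(v\cdot\nabla)v+\nabla p=0,\qquad
 \diver v=0\quad\hbox{in }\R^3,
 \label{eq:NS}
\end{equation}
such that
\begin{equation}
 v(x)\to0\quad\hbox{as }|x|\to\infty,
 \label{eq:far}
\end{equation}
and let $\omega:=\curl v$. The Liouville problem asks whether
$\omega\in L^2(\R^3)$ forces $v=0$; see
Galdi~\cite[Remark~X.9.4]{Galdi}. It is unsolved even for axisymmetric
flows, as soon as they have swirl.

Galdi's cutoff argument settles the case $\omega\in L^{9/5}$.
Wu~\cite{Wu} recently passed this threshold and treated
$\omega\in L^{s,\infty}$ for $9/5\le s\le1.87$. For a decay rate
$|\omega|=O(|x|^{-\beta})$, the two results correspond to $\beta>5/3$
and to $\beta\ge300/187\approx1.604$. The conjecture itself corresponds
to $\beta>3/2$. We go further for axisymmetric flows, and for flows
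that approach axial symmetry at infinity.

Write $x=(x',z)$ and $r=|x'|$, and let $e_r,e_\theta,e_z$ be the
cylindrical frame. If $O_\varphi$ is the rotation through the angle
$\varphi$ about the $z$-axis, set
\begin{equation}
 \bar v(x):=\frac1{2\pi}\int_0^{2\pi}O_\varphi^{-1}v(O_\varphi x)\,d\varphi,
 \qquad \tv:=v-\bar v.
 \label{eq:average}
\end{equation}
The flow is axisymmetric precisely when $\tv=0$.

\begin{theorem}\label{thm:main}
Let $(v,p)$ be a smooth solution of \eqref{eq:NS}--\eqref{eq:far}.
Assume one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|\omega|+|\tv|^2\in L^{s,\infty}(\R^3)$ for some $1<s\le1.92$;
\item $\displaystyle\int_{\R^3}(1+r)^{1/8}
       \bigl(|\omega|^2+|\tv|^4\bigr)\dd<\infty$;
\item $|\omega(x)|+|\tv(x)|^2\le C(1+|x|)^{-\beta}$ for some
       $\beta>14/9$.
\end{enumerate}
Then $v=0$ and $p$ is constant.
\end{theorem}

For axisymmetric flows these are conditions on the vorticity alone.
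They involve no smallness and no separate restriction on the swirl.
Condition (b) differs from the hypothesis of the conjecture only by a
moment of order $1/8$ in the distance to the axis.

\begin{corollary}\label{cor:tail}
Let $(v,p)$ be a smooth axisymmetric solution of
\eqref{eq:NS}--\eqref{eq:far} with $\nabla v\in L^2(\R^3)$. If
\[
 \int_{\{r>R\}}|\nabla v|^2\dd=O(R^{-\gamma})\quad(R\to\infty)
\]
for some $\gamma>1/8$, then $v=0$.
\end{corollary}

\begin{proof}
Summing over the regions $\{2^n<r\le2^{n+1}\}$ gives condition (b).
\end{proof}

For comparison, the usual cutoff on balls needs the Dirichlet integral
outside $B_R$ to be $o(R^{-1/3})$.

The second result reaches the decay rate of the conjecture. For an
axisymmetric field $v$, let $b:=v_re_r+v_ze_z$ be its meridional part
and $\psi(r,z):=\int_0^rv_z(\rho,z)\rho\,d\rho$ its stream function.
The level sets of $\psi$ are the stream surfaces.

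\begin{theorem}\label{thm:critical}
Let $(v,p)$ be a smooth axisymmetric solution of
\eqref{eq:NS}--\eqref{eq:far} with $|\omega(x)|\le C(1+|x|)^{-\beta}$
for some $\beta>3/2$. Fix $K>0$ and set
\[
 \Sigma:=\bigl\{|v_\theta|>K\bigl(|b|+(1+|x|)^{-2/3}\bigr)\bigr\}.
\]
Suppose that, for some $0\le\kappa<2\beta-3$,
\begin{equation}
 \mathcal H^2\bigl(\Sigma\cap\{|\psi|=c\}\cap B_\rho\bigr)
 \le C\rho^{2+\kappa}
 \quad\hbox{for all }\rho\ge1\hbox{ and almost every }c\ge1.
 \label{eq:area}
\end{equation}
Then $v=0$.
\end{theorem}

Condition \eqref{eq:area} is vacuous if
$|v_\theta|\le K(|b|+(1+|x|)^{-2/3})$. It also holds, for any swirl,
if the stream surfaces have uniformly quadratic area growth. Thus a
nonzero axisymmetric flow with $\beta>3/2$ would need stream surfaces
that fold more and more inside regions dominated by the swirl.

Theorem~\ref{thm:main}(a) and (b) rest on an energy equality for forced
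flows. For $19/10\le s\le2$, define
\begin{equation}
 \alpha_*(s):=\frac{9s^3+s^2-5s-2}{6s^3-3s-1}
 =\frac32+\frac{2s^2-s-1}{2(6s^3-3s-1)}.
 \label{eq:threshold}
\end{equation}
One has $3/2<\alpha_*(s)<8/5$ on this interval, and
$\alpha_*(2)=64/41$.

\begin{theorem}\label{thm:energy}
Let $u$ be a smooth axisymmetric field that tends to zero at infinity
and solves
\[
 -\Delta u+(u\cdot\nabla)u+\nabla p=\diver F,\qquad\diver u=0
\]
in distributions, with $\nabla u,F\in L^2(\R^3)$. Suppose that
$(1+r)^\sigma(|\nabla u|+|F|)\in L^s(\R^3)$, where $19/10\le s\le2$,
$\sigma\ge0$, and $\sigma+3/s>\alpha_*(s)$. Then
\[
 \int_{\R^3}|\nabla u|^2\dd=-\int_{\R^3}F:\nabla u\dd.
\]
\end{theorem}

These results fall short of the conjecture. The range $1.92<s\le2$ is
not covered, even for axisymmetric flows. Moreover,
Theorem~\ref{thm:main} restricts $\tv$, so it does not contain Wu's
theorem for general flows.

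\subsection{Relation to earlier criteria}

Without symmetry, the criterion $v\in L^{9/2}$ of
Galdi~\cite[Theorem~X.9.5]{Galdi} was refined logarithmically by
Chae--Wolf~\cite{ChaeWolf}. Kozono, Terasawa, and Wakasugi~\cite{KTW}
treated the rate $|\omega|=O(|x|^{-5/3})$ under a smallness condition.
Llerena~\cite{Llerena} showed that a uniform $L^{9/5}$ bound on annuli
suffices, and Liu--Luo~\cite{LiuLuo} imposed conditions on one or two
velocity components. The closest result to ours is that of
Wu~\cite{Wu}, who works on the level sets of the Bernoulli function.
For axisymmetric flows, Theorem~\ref{thm:main} raises his exponent
$1.87$ to $1.92$ and lowers his decay rate from $300/187$ to
$14/9\approx1.556$.

Axisymmetric solutions without swirl are trivial, by Koch,
Nadirashvili, Seregin, and \v Sver\'ak~\cite{KNSS} and by Korobkov,
Pileckas, and Russo~\cite{KPR}. With swirl, Chae--Weng~\cite{ChaeWeng}
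assumed decay of $rv_\theta$ or a one-sided bound on $v_r$.
Wang~\cite{Wang} and Zhao~\cite{Zhao} assumed $|\omega|=O(r^{-\beta})$
with $\beta>5/3$, and Wang--Yang~\cite{WangYang} reached $\beta=5/3$
with a logarithmic gain. These last three criteria ask for no decay in
$z$ and are not contained in ours, but they stay at the classical
scale $5/3$.

Several of our tools are borrowed. The recovery of finite energy in
Lemma~\ref{lem:entry} follows Wu~\cite[Section~2]{Wu}. Integration along
streamlines goes back to the Prandtl--Batchelor
theorem~\cite{Batchelor}, and test functions adapted to the stream
function are familiar from convection-enhanced
diffusion~\cite{FP}. Lemma~\ref{lem:tube} is a variant of the
truncation estimate of Boccardo--Gallou\"et~\cite{BG}. The ingredient
that we believe to be new is the identity in Lemma~\ref{lem:identity},
which removes the swirl from the radial energy flux through a stream
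tube.

\subsection{Structure of the proof}

A cutoff on a ball of radius $R$ leaves an energy flux of size
$R^{-1}\int|v|^3$, because all the fluid crossing the sphere can carry
energy. We keep only the fluid in the stream tube $\{|\psi|<2\Lambda\}$.
The parameter $\Lambda$ tends to infinity, so the tube eventually
contains every compact set, but it is much smaller than the size of
$\psi$ allowed at distance $R$. The argument has three parts.

\begin{enumerate}
\item \emph{The identity.} We test the meridional equations and the
swirl equation with different spatial cutoffs, $\chi$ and $\zeta$. If
$\chi=\zeta-\frac r2\partial_r\zeta$, the centrifugal terms cancel.
What remains of the radial flux involves only the meridional flow;
see \eqref{eq:identity}.

\item \emph{The two fluxes.} Up to negligible errors, energy enters the
tube by viscosity through its wall, or by transport through the
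cylinder of radius $R$. We call these fluxes $\cL$ and $\cN$; see
\eqref{eq:flux}.

\item \emph{The size of the tube.} A tube that is thin in the variable
$\psi$ contains little fast fluid, unless the velocity gradient is
large. This gives a bound for $\cL$ that decreases with $\Lambda$ and a
bound for $\cN$ that increases with $\Lambda$. Under our hypotheses,
one choice of $\Lambda$ makes both tend to zero.
\end{enumerate}

Finally, the nonsymmetric part $\tv$ acts on $\bar v$ through the
stress $\tv\otimes\tv$, which we treat as a force.

We write $(\nabla u)_{ij}=\partial_ju_i$ and $(f\otimes g)_{ij}=f_ig_j$.
Integrals and norms are over $\R^3$ unless a domain is shown.
Constants $C$ and $c$ may depend on the solution and on the fixed
exponents, but not on the cutoff parameters.

\section{Finite energy and weighted estimates}
\label{sec:entry}

Let $\mathcal B:=\curl(-\Delta)^{-1}$ and $t^*:=3t/(3-t)$. We use two
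standard facts. For $1<t<3$, the operator $\mathcal B$ maps $L^t$ to
$L^{t^*}$ and $L^{t,\infty}$ to $L^{t^*,\infty}$; see
\cite[Chapter~V]{Stein} and \cite{ONeil}. The Calder\'on--Zygmund
operator $\nabla\mathcal B$ is bounded on $L^s(r^\gamma\,dx)$ for
$1<s<\infty$ and $-2<\gamma<2(s-1)$, because $r^\gamma$ is then an
$A_s$ weight; see \cite{CF}.

Call a pair $(s,\sigma)$ \emph{admissible} if
\begin{equation}
 \frac{19}{10}\le s\le2,\qquad\sigma\ge0,\qquad
 \frac32<\alpha:=\sigma+\frac3s\le\frac85.
 \label{eq:admissible}
\end{equation}
In particular, $\sigma\le1/10$. The condition $r^\sigma\nabla u\in L^s$
has the scaling of the decay rate $|x|^{-\alpha}$.

\begin{lemma}[Entry into the energy class]\label{lem:entry}
Let $(v,p)$ be a smooth solution of \eqref{eq:NS}--\eqref{eq:far}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\omega\in L^{t,\infty}$ with $1<t<2$, then $\omega\in L^q$
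for $t<q\le2$.
\item If $(s,\sigma)$ is admissible and $(1+r)^\sigma\omega\in L^s$,
then
\[
 v=\mathcal B\omega\in L^6,\qquad\nabla v\in L^2,\qquad
 (1+r)^\sigma\nabla v\in L^s.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The curl of \eqref{eq:NS} is $-\Delta\omega=\curl(v\times\omega)$, and
$v$ is bounded. Hence $\omega-\mathcal B(v\times\omega)$ is harmonic and
lies in $L^{t,\infty}+L^{t^*,\infty}$. Its averages over large balls
tend to zero, so it vanishes. Thus $\omega\in L^{t^*,\infty}$. If
$t^*\le2$, a second application gives an exponent larger than $3$,
since $t^*>3/2$. Interpolation proves (i).

In (ii) we have $\omega\in L^s$, and so $\omega\in L^2$, by (i) if
$s<2$. The field $v-\mathcal B\omega$ is harmonic. Its averages over
large balls tend to zero, by \eqref{eq:far} and
$\mathcal B\omega\in L^6$. Thus $v=\mathcal B\omega$. The bounds for
$\nabla\mathcal B$ with $\gamma=0$ and $\gamma=\sigma s$ give the
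remaining assertions.
\end{proof}

For a vector field $u$, set
\begin{equation}
 \cD:=|\nabla u|+\frac{|u|}r.
 \label{eq:D}
\end{equation}

\begin{lemma}[Cylindrical Hardy--Sobolev estimates]\label{lem:hardy}
Let $(s,\sigma)$ be admissible. Let $u$ be smooth and tend to zero at
infinity, with $r^\sigma\nabla u\in L^s$. Then
\begin{equation}
 r^\sigma\cD\in L^s,\qquad
 r^{\alpha-1-3/q}u\in L^q\quad(s\le q\le s^*).
 \label{eq:hardy}
\end{equation}
Consequently, for such $q$ and for $\mu\ge\alpha-1-3/q$,
\begin{equation}
 \|r^\mu u\|_{L^q(r\le4R)}\le CR^{\mu+3/q+1-\alpha}\qquad(R>0).
 \label{eq:local}
\end{equation}
\end{lemma}

\begin{proof}
The number $\gamma:=\sigma s+2-s$ is positive, because $\sigma>0$ when
$s=2$. On each horizontal ray from the axis, Hardy's inequality gives
\[
 \int_0^\infty r^{\gamma-1}|u|^s\,dr
 \le\Bigl(\frac s\gamma\Bigr)^s
     \int_0^\infty r^{\gamma-1+s}|\partial_ru|^s\,dr.
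\]
Integrating over the rays, we get $r^{\sigma-1}u\in L^s$. This is the
first assertion, and it shows that $\nabla(r^\sigma u)\in L^s$. By the
Sobolev inequality, $r^\sigma u-u_0\in L^{s^*}$ for a constant vector
$u_0$. Since $r^{\sigma-1}u\in L^s$ and the cylinder $\{r<1\}$ has
infinite volume, $u_0=0$. This proves the second assertion for $q=s$
and $q=s^*$, and H\"older's inequality gives the other values.
Estimate \eqref{eq:local} follows by bounding the extra nonnegative
power of $r$.
\end{proof}

\section{The stream-tube identity}
\label{sec:identity}

Let $u=b+u_\theta e_\theta$ be smooth, axisymmetric, and divergence
free, where $b=u_re_r+u_ze_z$. Set
\begin{equation}
 \xi:=\partial_zu_r-\partial_ru_z,\qquad
 \psi(x):=r^2\int_0^1u_z(\tau x',z)\,\tau\,d\tau.
 \label{eq:psi}
\end{equation}
Thus $\curl b=\xi e_\theta$ and $\psi$ is the stream function of $u$.
The function $\psi/r^2$ is smooth on $\R^3$. So is
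$u_\theta/r=\int_0^1(\curl u)_z(\tau x',z)\tau\,d\tau$, and therefore
$u_\theta e_\theta$ and $b$ are smooth. We have
\begin{equation}
 \nabla\psi=r\,e_\theta\times b,\qquad
 b=\frac{\nabla\psi\times e_\theta}r,\qquad
 b\cdot\nabla\psi=0,\qquad\diver b=0.
 \label{eq:psi-facts}
\end{equation}
In the cylindrical frame, $\nabla b$ and $\nabla(u_\theta e_\theta)$
occupy different matrix entries. Hence each is bounded pointwise by
$|\nabla u|$.

\begin{lemma}[Cancellation of the centrifugal terms]\label{lem:identity}
Let $G\in C^\infty(\R)$ satisfy $G(t)=t$ near $t=0$. Let
$\zeta\in C_c^\infty(\R^3)$ depend only on $r$ and $z$, and define
\begin{equation}
 \chi:=\zeta-\frac r2\,\partial_r\zeta,\qquad
 W:=\curl\Bigl(G(\psi)\chi\frac{e_\theta}r\Bigr)
     +G'(\psi)\,\zeta\,u_\theta e_\theta.
 \label{eq:test}
\end{equation}
Then $W$ is smooth, compactly supported, axisymmetric, and divergence
free, and
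\begin{equation}
 \int(u\cdot\nabla)u\cdot W\dd
 =\int\frac{G(\psi)}r\Bigl\{-\xi\,b\cdot\nabla\chi
   +\frac{u_\theta^2}r\,\partial_z\chi
   +\frac12\,\partial_r\bigl(u_\theta^2\,\partial_z\zeta\bigr)\Bigr\}\dd.
 \label{eq:identity}
\end{equation}
\end{lemma}

\begin{proof}
Near the axis, $G(\psi)e_\theta/r=(\psi/r^2)(-x_2,x_1,0)$. Hence $W$ is
smooth. Its second summand is azimuthal and axisymmetric, so
$\diver W=0$. By \eqref{eq:psi-facts},
\begin{equation}
 W=G'(\psi)\bigl(\chi b+\zeta u_\theta e_\theta\bigr)
     +G(\psi)\,\frac{\nabla\chi\times e_\theta}r.
 \label{eq:test-expanded}
\end{equation}
Since $(\curl b)\times b=(\xi/r)\nabla\psi$, the nonlinear term is
\[
 (u\cdot\nabla)u=\nabla\frac{|b|^2}2+\frac\xi r\nabla\psi
   -\frac{u_\theta^2}re_r
   +\Bigl(b\cdot\nabla u_\theta+\frac{u_ru_\theta}r\Bigr)e_\theta.
\]
We pair the four summands with $W$. The first contributes nothing.
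For the second, $b\cdot\nabla\psi=0$ and
$\nabla\psi\cdot(\nabla\chi\times e_\theta)=-r\,b\cdot\nabla\chi$ give
\begin{equation}
 \int\frac\xi r\nabla\psi\cdot W\dd
 =-\int\frac{G(\psi)}r\,\xi\,b\cdot\nabla\chi\dd.
 \label{eq:second}
\end{equation}
The radial component of $W$ is
$G'(\psi)\chi u_r-G(\psi)\partial_z\chi/r$. The third summand therefore
contributes
\begin{equation}
 -\int G'(\psi)\chi\frac{u_ru_\theta^2}r\dd
 +\int G(\psi)\frac{u_\theta^2}{r^2}\,\partial_z\chi\dd.
 \label{eq:third}
\end{equation}
For the fourth, we integrate by parts, using
$\diver(G'(\psi)b)=0$. It contributes
\begin{align}
 &\int G'(\psi)u_\theta^2
   \Bigl(\frac{\zeta u_r}r-\frac12\,b\cdot\nabla\zeta\Bigr)\dd\notag\\
 &\qquad=\int G'(\psi)\chi\frac{u_ru_\theta^2}r\dd
   -\frac12\int G'(\psi)u_z\,u_\theta^2\,\partial_z\zeta\dd,
 \label{eq:fourth}
\end{align}
by the definition of $\chi$. The first integrals in \eqref{eq:third}
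and on the right of \eqref{eq:fourth} cancel. Finally,
$G'(\psi)u_z=r^{-1}\partial_r[G(\psi)]$, and the volume element is
$2\pi r\,dr\,dz$. An integration by parts in $r$ turns the last term of
\eqref{eq:fourth} into the last term of \eqref{eq:identity}.
\end{proof}

For the rest of this section and in Section~\ref{sec:tubes}, we make
the following assumption.

\begin{enumerate}[label=\textup{(A)}]
\item The pair $(s,\sigma)$ is admissible. The field $u$ is smooth,
axisymmetric, divergence free, and tends to zero at infinity. The
tensor field $S$ satisfies
\[
 |\nabla u|+|S|\in L^2,\qquad r^\sigma(|\nabla u|+|S|)\in L^s.
\]
For every axisymmetric divergence-free $W\in C_c^\infty(\R^3;\R^3)$,
\begin{equation}
 \int S:\nabla W\dd+\int(u\cdot\nabla)u\cdot W\dd=0.
 \label{eq:weak}
\end{equation}
\end{enumerate}
Our aim is to show that $\int S:\nabla u=0$. Let $k:=s/(s-1)$, so that
$2\le k\le19/9$. For $1\le R\le\Lambda$, define the tube
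$T:=\{|\psi|<2\Lambda\}$ and the fluxes
\begin{align}
 \cL&:=\frac1\Lambda
   \int_{T\cap\{|\psi|\ge\Lambda,\ r\le2R,\ |z|\le2\Lambda\}}
        r|b|\,|u|\,|S|\dd,\label{eq:L}\\
 \cN&:=\frac\Lambda{R^2}
   \int_{T\cap\{R\le r\le2R,\ |z|\le2\Lambda\}}|\xi|\,|b|\dd.
 \label{eq:N}
\end{align}

\begin{lemma}[The flux inequality]\label{lem:flux}
Assume \textup{(A)}. As $R\to\infty$, uniformly in $\Lambda\ge R$,
\begin{equation}
 \Bigl|\int S:\nabla u\dd\Bigr|\le C(\cL+\cN)+o(1).
 \label{eq:flux}
\end{equation}
\end{lemma}

\begin{proof}
Fix $\eta\in C_c^\infty((-2,2))$ with $\eta=1$ on $[-1,1]$. In
Lemma~\ref{lem:identity}, take
\[
 G(t):=t\,\eta(t/\Lambda),\qquad\zeta:=\eta(r/R)\,\eta(z/\Lambda).
\]
Then $|G'|\le C$ and $|G''|\le C/\Lambda$. Moreover, $G$ is supported
in $\{|t|<2\Lambda\}$, and $G''$ vanishes for $|t|\le\Lambda$. Since
$u$ is bounded, \eqref{eq:psi} gives
\begin{equation}
 |\psi|\le Cr^2,\qquad |G(\psi)|\le C\min\{\Lambda,|\psi|\}.
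 \label{eq:G}
\end{equation}
We insert the resulting field $W$ into \eqref{eq:weak}.

\smallskip
\noindent\textbf{Step 1. The linear term.}
Differentiating \eqref{eq:test-expanded}, we obtain
\[
 \nabla W=G'(\psi)\bigl(\chi\nabla b+\zeta\nabla(u_\theta e_\theta)\bigr)
   +G''(\psi)\bigl(\chi b+\zeta u_\theta e_\theta\bigr)\otimes\nabla\psi
   +\mathcal R,
\]
where $\mathcal R$ collects the terms with a derivative of $\chi$ or
$\zeta$. The first summand is bounded by $C|\nabla u|$. By
\eqref{eq:G}, it equals $\nabla u$ on the ball of radius $c\sqrt R$.
Its pairing with $S$ therefore tends to $\int S:\nabla u$. Since
$|\nabla\psi|=r|b|$, the second summand contributes at most $C\cL$.

We have $|\nabla\chi|+|\nabla\zeta|\le C/R$ and
$|\nabla^2\chi|\le C/R^2$. Hence
\[
 |\mathcal R|\le\frac CR\Bigl(|u|+\frac{|\psi|}{r^2}\Bigr)
   \mathbf 1_{\{r\le2R\}}.
\]
Minkowski's inequality in \eqref{eq:psi} gives
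$\|\psi/r^2\|_{L^2(r\le2R)}\le\|u\|_{L^2(r\le2R)}$. By
\eqref{eq:local} with $q=2$ and $\mu=0$,
\[
 \int|S|\,|\mathcal R|\dd\le\frac CR\|S\|_2\|u\|_{L^2(r\le2R)}
 \le CR^{3/2-\alpha}\longrightarrow0.
\]

\smallskip
\noindent\textbf{Step 2. The nonlinear term.}
In \eqref{eq:identity}, the term containing $\xi u_r\partial_r\chi$ is
at most $C\cN$ in absolute value. Every other term contains a
$z$-derivative of a cutoff and is supported in $\{r\le2R\}$. Their sum
is bounded by
\[
 \frac C\Lambda\int\frac{|G(\psi)|}r\,|u|\,\cD\dd.
\]
By \eqref{eq:G},
$|G(\psi)|\le C\min\{\Lambda,r^2\}\le C\Lambda^{5/2-\alpha}r^{2\alpha-3}$.
Also $2\alpha-4-\sigma=\alpha-1-3/k$ and $s\le k\le s^*$. By H\"older's
inequality and \eqref{eq:hardy}, the last display is at most
\[
 C\Lambda^{3/2-\alpha}\|r^\sigma\cD\|_s\,\|r^{\alpha-1-3/k}u\|_k
 \le C\Lambda^{3/2-\alpha}\longrightarrow0.
\]
Together with Step~1, this proves \eqref{eq:flux}.
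\end{proof}

\section{Estimates on stream tubes}
\label{sec:tubes}

The next inequality gains a factor $\Lambda$ from the restriction to
$T$. It needs no information on the shape of the tube or on the number
of its branches.

\begin{lemma}[The tube inequality]\label{lem:tube}
Let $\mu\ge0$, $m\ge2$, and $l\in\{0\}\cup[1,\infty)$. For every
nonnegative $\varphi\in C_c^\infty(\R^3)$,
\begin{equation}
 \int_T\varphi\,r^{\mu+1}|b|^m|u|^l\dd
 \le C\Lambda\int r^\mu|u|^{m+l-2}
       \bigl(\varphi\,\cD+|u|\,|\nabla\varphi|\bigr)\dd,
 \label{eq:tube}
\end{equation}
where $C$ depends only on $\mu,m,l$.
\end{lemma}

\begin{proof}
Let $V:=\varphi\,r^\mu|b|^{m-2}|u|^l\,e_\theta\times b$. By
\eqref{eq:psi-facts},
$V\cdot\nabla\psi=\varphi\,r^{\mu+1}|b|^m|u|^l$. The field $V$ is
bounded, compactly supported, and locally Lipschitz off the axis.
Since $|b|\le|u|$, $|\nabla b|\le|\nabla u|$, and
$|\nabla e_\theta|=1/r$,
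\[
 |\nabla V|\le Cr^\mu|u|^{m+l-2}
       \bigl(\varphi\,\cD+|u|\,|\nabla\varphi|\bigr)
\]
almost everywhere. The right side is integrable, so $V\in W^{1,1}$. Put
$\psi_\Lambda:=\max\{-2\Lambda,\min\{\psi,2\Lambda\}\}$. Then
$\nabla\psi_\Lambda=\mathbf 1_T\nabla\psi$ almost everywhere, and
\[
 \int_TV\cdot\nabla\psi\dd=-\int\psi_\Lambda\diver V\dd
 \le2\Lambda\int|\diver V|\dd.\qedhere
\]
\end{proof}

Define
\begin{equation}
 \lambda_0:=3s+3-(2s+1)\alpha.
 \label{eq:lambda}
\end{equation}
By \eqref{eq:admissible}, $\lambda_0\ge(7-s)/5\ge1$.

\begin{lemma}[The flux through the wall]\label{lem:wall}
Under \textup{(A)},
\begin{equation}
 \cL\le C\Bigl(\frac{R^{\lambda_0}}\Lambda\Bigr)^{1/s}.
 \label{eq:wall}
\end{equation}
\end{lemma}

\begin{proof}
Choose $0\le\varphi\le1$ equal to one on
$\{r\le2R,\ |z|\le2\Lambda\}$ and compactly supported in $\{r<4R\}$,
with $|\nabla\varphi|\le C/R$. Then $|u||\nabla\varphi|\le C\cD$.
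H\"older's inequality gives
\[
 \cL\le\Lambda^{-1}\|r^\sigma S\|_s\,I^{1/k},\qquad
 I:=\int_T\varphi\,r^{k(1-\sigma)}|b|^k|u|^k\dd.
\]
Apply Lemma~\ref{lem:tube} with $m=l=k$ and $\mu=k(1-\sigma)-1>0$.
With $q:=k(2k-2)$, a second use of H\"older's inequality yields
\[
 I\le C\Lambda\int_{r\le4R}r^\mu|u|^{2k-2}\cD\dd
 \le C\Lambda\|r^\sigma\cD\|_s\,
   \bigl\|r^{(\mu-\sigma)/(2k-2)}u\bigr\|_{L^q(r\le4R)}^{2k-2}.
\]
Here $q=2s/(s-1)^2\ge4$. Also $q\le s^*$, because
$2(3-s)\le3(s-1)^2$ for $s\ge19/10$. Using $\sigma=\alpha-3+3/k$, we
compute
\[
 \mu-\sigma+\frac3k+(2k-2)(1-\alpha)
 =6k-3-(3k-1)\alpha=\frac{k\lambda_0}s>0.
\]
Thus \eqref{eq:local} applies and gives
$I\le C\Lambda R^{k\lambda_0/s}$. Since $1-1/k=1/s$, estimate
\eqref{eq:wall} follows.
\end{proof}

\begin{lemma}[The flux through the cylinder]\label{lem:cylinder}
Under \textup{(A)},
\begin{equation}
 \cN^{\,s^2}\le C\Lambda^{3s^2-2s-1}
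       R^{-2s^2+4s+1-\alpha s(s+1)}.
 \label{eq:cylinder}
\end{equation}
If $s=2$ and, in addition, $|\xi|\le C(1+|x|)^{-\beta}$ with
$\beta>1$, then
\begin{equation}
 \cN\le C\Lambda^{3/2}R^{1/2-\beta-\alpha/2}.
 \label{eq:cylinder-pointwise}
\end{equation}
\end{lemma}

\begin{proof}
For $j\in\mathbb Z$, let
\[
 Q_j:=\{R\le r\le2R,\ |z-jR|\le R/2\},\qquad
 Q_j^*:=\{R/2\le r\le4R,\ |z-jR|\le R\},
\]
and set
\[
 w_j:=R^{-3/s}\|\xi\|_{L^s(Q_j)},\qquad
 d_j:=R^{-3/s}\|\cD\|_{L^s(Q_j^*)}.
\]
The sets $Q_j^*$ have bounded overlap, so \eqref{eq:hardy} gives
\begin{equation}
 \sum_jd_j^s\le CR^{-\alpha s}.
 \label{eq:cells}
\end{equation}
Apply Lemma~\ref{lem:tube} with $m=k$, $l=\mu=0$, and a cutoff that
equals one on $Q_j$, is supported in $Q_j^*$, and has gradient at most
$C/R$. On $Q_j^*$ we have $|u|\le4R\cD$. Since $1\le k-1\le s$,
\[
 R\int_{T\cap Q_j}|b|^k\dd
 \le C\Lambda R^{k-2}\int_{Q_j^*}\cD^{k-1}\dd
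 \le C\Lambda R^{k+1}d_j^{k-1}.
\]
Hence $\|b\|_{L^k(T\cap Q_j)}\le C\Lambda^{1/k}R\,d_j^{1/s}$.
H\"older's inequality on each $Q_j$ now gives
\begin{equation}
 \cN\le C\Lambda^{2-1/s}R^{3/s-1}
       \sum_{|j|\le3\Lambda/R}w_j\,d_j^{1/s}.
 \label{eq:cell-sum}
\end{equation}

In general $w_j\le Cd_j$. Since $1+1/s\le s$, H\"older's inequality for
sums and \eqref{eq:cells} bound the sum in \eqref{eq:cell-sum} by
\[
 C(\Lambda/R)^{1-(s+1)/s^2}R^{-\alpha(s+1)/s}.
\]
This proves \eqref{eq:cylinder}. Under the pointwise hypothesis, we
have instead $w_j\le CR^{-\beta}(1+|j|)^{-\beta}$, which is summable
in $j$. Together with $d_j\le CR^{-\alpha}$, this gives
\eqref{eq:cylinder-pointwise}.
\end{proof}

\section{The energy equality and the nonsymmetric part}
\label{sec:energy}

\begin{proposition}\label{prop:energy}
Assume \textup{(A)} and $\alpha>\alpha_*(s)$. Then
$\int S:\nabla u\dd=0$.
\end{proposition}

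\begin{proof}
Take $\Lambda=R^\lambda$ with $\lambda>\lambda_0$. Then $\Lambda\ge R$,
and $\cL\to0$ by Lemma~\ref{lem:wall}. The exponent of $R$ on the right
of \eqref{eq:cylinder} becomes
\[
 \lambda(3s^2-2s-1)-2s^2+4s+1-\alpha s(s+1).
\]
At $\lambda=\lambda_0$, it equals
\[
 9s^3+s^2-5s-2-\alpha(6s^3-3s-1),
\]
which is negative by \eqref{eq:threshold}. For $\lambda$ slightly larger
than $\lambda_0$ we therefore have $\cN\to0$ as well. Apply
Lemma~\ref{lem:flux}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Both $3/s$ and $\alpha_*(s)$ are less than $8/5$. We may therefore
decrease $\sigma\ge0$ until $\alpha_*(s)<\alpha\le8/5$. Then (A) holds
with $S=\nabla u+F$, and Proposition~\ref{prop:energy} is the assertion.
\end{proof}

We now reduce the general flow to its average. The averaging
\eqref{eq:average} extends to tensor fields and commutes with
differentiation. It does not increase any weighted $L^q$ norm whose
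weight depends only on $r$. An axisymmetric field and a field with zero
average are orthogonal in $L^2$ on every ball centered at the origin.

\begin{lemma}[The nonsymmetric part as a force]\label{lem:average}
Let $(v,p)$ be a smooth solution of \eqref{eq:NS} with $v\in L^6$,
$\nabla v\in L^2$, and $\tv\in L^4$. Set
\begin{equation}
 u:=\bar v,\qquad S:=\nabla u-\tv\otimes\tv.
 \label{eq:S}
\end{equation}
Then \eqref{eq:weak} holds for all axisymmetric divergence-free test
fields, and
\begin{equation}
 \int S:\nabla u\dd=\int|\nabla v|^2\dd.
 \label{eq:total}
\end{equation}
\end{lemma}

\begin{proof}
For every divergence-free test field $W$,
\begin{equation}
 \int(\nabla v-v\otimes v):\nabla W\dd=0.
 \label{eq:weak-v}
\end{equation}
The tensors $\nabla\tv$, $u\otimes\tv$, and $\tv\otimes u$ have zero
average. If $W$ is axisymmetric, they drop out of \eqref{eq:weak-v},
which leaves \eqref{eq:weak}.

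Let $A_\rho:=\{\rho<|x|<2\rho\}$. Choose a radial cutoff $\varphi$ that
equals one on $B_\rho$, with $\nabla\varphi$ compactly supported in
$A_\rho$ and $|\nabla\varphi|\le C/\rho$. The Bogovski\u\i\ operator
\cite[Section~III.3]{Galdi} gives $y\in C_c^\infty(A_\rho;\R^3)$ with
\[
 \diver y=\tv\cdot\nabla\varphi,\qquad
 \|\nabla y\|_q\le C\rho^{-1}\|\tv\|_{L^q(A_\rho)}\quad(q=2,4).
\]
Replacing $y$ by $y-\bar y$ preserves these properties. The field
$W:=\varphi\tv-y$ is then divergence free and has zero average. Thus
$\nabla u$ and $u\otimes u$ drop out of \eqref{eq:weak-v}, and
\[
 \int\nabla\tv:\nabla W\dd
 +\int\bigl((v\cdot\nabla)\tv+(\tv\cdot\nabla)u\bigr)\cdot W\dd=0.
\]
Integrating by parts, we obtain
\begin{align*}
 \Bigl|\int\varphi\bigl(|\nabla\tv|^2+(\tv\otimes\tv):\nabla u\bigr)\dd\Bigr|
 &\le\frac C\rho\|\nabla\tv\|_{L^2(A_\rho)}\|\tv\|_{L^2(A_\rho)}
   +\frac C\rho\|\tv\|_{L^4(A_\rho)}^2\|v\|_{L^2(A_\rho)}\\
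 &\le C\|v\|_6\bigl(\|\nabla\tv\|_{L^2(A_\rho)}
   +\|\tv\|_{L^4(A_\rho)}^2\bigr).
\end{align*}
The right side tends to zero as $\rho\to\infty$. Hence
$-\int(\tv\otimes\tv):\nabla u=\int|\nabla\tv|^2$. Since
$\|\nabla v\|_2^2=\|\nabla u\|_2^2+\|\nabla\tv\|_2^2$, this is
\eqref{eq:total}.
\end{proof}

\section{Proofs of the Liouville theorems}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that, for an admissible pair $(s,\sigma)$,
\begin{equation}
 (1+r)^\sigma\bigl(|\omega|+|\tv|^2\bigr)\in L^s.
 \label{eq:common}
\end{equation}
Since $\tv$ is bounded, it then lies in $L^4$. By
Lemmas~\ref{lem:entry} and~\ref{lem:average}, the fields in
\eqref{eq:S} satisfy (A) and \eqref{eq:total}. If
$\int S:\nabla u=0$, then $v$ is constant. Hence $v=0$ by
\eqref{eq:far}, and $\nabla p=0$ by \eqref{eq:NS}. It remains to choose
the exponents.

\smallskip
\noindent\textbf{Case (a).}
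The inequality $3/t>\alpha_*(t)$ is equivalent to
\[
 P(t):=9t^4-17t^3-5t^2+7t+3<0.
\]
We have $P(1.92)=-0.01019136$. Choose $t\in(1.92,2)$ with $P(t)<0$.
Lemma~\ref{lem:entry}(i) gives $\omega\in L^t$, and the boundedness of
$\tv$ gives $|\tv|^2\in L^t$. Thus \eqref{eq:common} holds for the
admissible pair $(t,0)$, and Proposition~\ref{prop:energy} applies.

\smallskip
\noindent\textbf{Case (b).}
Condition \eqref{eq:common} holds for $s=2$ and $\sigma=1/16$. Here
$\alpha=25/16>64/41=\alpha_*(2)$, so Proposition~\ref{prop:energy}
applies again.

\smallskip
\noindent\textbf{Case (c).}
Choose $14/9<\alpha<\min\{\beta,8/5\}$. Then \eqref{eq:common} holds for
$s=2$ and $\sigma=\alpha-3/2$. Since $\xi$ is the average of
$\omega\cdot e_\theta$, it satisfies $|\xi|\le C(1+|x|)^{-\beta}$. Take
$\Lambda=R^{11/9}$. By \eqref{eq:wall} and
\eqref{eq:cylinder-pointwise},
\[
 \cL\le CR^{(9-5\alpha-11/9)/2}=CR^{\frac52(14/9-\alpha)},\qquad
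 \cN\le CR^{11/6+1/2-3\alpha/2}=CR^{\frac32(14/9-\alpha)}.
\]
Both tend to zero, and Lemma~\ref{lem:flux} gives
$\int S:\nabla u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
By Theorem~\ref{thm:main}(c), we may assume $\beta\le14/9$. Choose
$3/2<\alpha<\beta$, and let $s=2$ and $\sigma=\alpha-3/2$.
Lemma~\ref{lem:entry} applies. The representation $v=\mathcal B\omega$
and the decay of $\omega$ give $|v|\le C(1+|x|)^{1-\beta}$.

Take $u=v$ and $S=\nabla v-(\nabla v)^{\mathsf T}$. The transposed
gradient is orthogonal to $\nabla W$ for every test field $W$, so (A)
holds. Moreover, $|S|=\sqrt2\,|\omega|$ and $S:\nabla v=|\omega|^2$. Set
\[
 \Lambda:=R^{7/6},\qquad
 \delta:=\beta+\frac\alpha2-\frac94\in\Bigl(0,\frac1{12}\Bigr).
\]
Estimate \eqref{eq:cylinder-pointwise} gives $\cN\le CR^{-\delta}$.

To estimate $\cL$, split its domain into the shells
$\{\rho/2<|x|\le\rho\}$, with $\rho$ a power of two. By \eqref{eq:G},
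only shells with $\rho\ge c\sqrt\Lambda$ occur. Lemma~\ref{lem:tube}
with $m=2$ and $l=\mu=0$, followed by \eqref{eq:hardy}, gives
\begin{equation}
 \int_{T\cap B_\rho}r|b|^2\dd\le C\Lambda\int_{B_{2\rho}}\cD\dd
 \le C\Lambda\|r^{-\sigma}\|_{L^2(B_{2\rho})}
 \le C\Lambda\rho^{3-\alpha}.
 \label{eq:ball}
\end{equation}

On $\Sigma$ we use $r|b|=|\nabla\psi|$, the coarea formula, and
\eqref{eq:area}. This part of the shell contributes at most
$C\rho^{1-2\beta}\rho^{2+\kappa}$ to $\cL$.

Outside $\Sigma$ we have $|v|\le C(|b|+\rho^{-2/3})$. By
\eqref{eq:ball}, the term $|b|$ contributes at most
$C\rho^{3-\alpha-\beta}$. By the Cauchy--Schwarz inequality and
\eqref{eq:ball}, the term $\rho^{-2/3}$ contributes at most
\[
 \frac C\Lambda\,\rho^{-\beta-2/3}\bigl(\Lambda\rho^{3-\alpha}\bigr)^{1/2}
   \Bigl(\int_{B_\rho\cap\{r\le2R\}}r\dd\Bigr)^{1/2}
 \le CR^{-7/12}\rho^{-11/12-\delta}\min\{\rho,R\}^{3/2}.
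\]
The sum of these last bounds over all dyadic $\rho$ is at most
$CR^{-\delta}$. Therefore
\[
 \cL\le CR^{-\delta}+C\sum_{\rho\ge c\sqrt\Lambda}
   \bigl(\rho^{3+\kappa-2\beta}+\rho^{3-\alpha-\beta}\bigr)
 \longrightarrow0,
\]
since both powers of $\rho$ are negative. Lemma~\ref{lem:flux} now gives
$\omega=0$, and so $v=\mathcal B\omega=0$.
\end{proof}

\begin{remark}[What separates these results from $s=2$]
The following scaling count is heuristic and is not used above.
Imagine a nearly inviscid flow with speed $R^{-\gamma}$ at distance
$R$, where $1/2<\gamma<3/5$. Let a laminar wake, carrying a fixed
energy flux, run along one of its stream surfaces. The wake has
thickness $R^{(1+\gamma)/2}$ and vorticity $R^{\gamma-2}$. The total
vorticity then belongs to $L^s$ when
\[
 s>\max\Bigl\{\frac3{1+\gamma},\ \frac{5+\gamma}{2(2-\gamma)}\Bigr\}.
\]
The minimum of the right side over $\gamma$ is
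$(5+\sqrt{43})/6=1.926\ldots$. This suggests that the exponent $1.92$ is
close to the limit of arguments that only estimate the energy flux.
To reach $s=2$ in the axisymmetric class, one would presumably have to
rule out the slowly decaying ambient flow itself. We do not know how
to do this.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Batchelor}
G.~K. Batchelor, \emph{On steady laminar flow with closed streamlines at
large Reynolds number}, J. Fluid Mech. \textbf{1} (1956), 177--190.

\bibitem{BG}
L.~Boccardo and T.~Gallou\"et, \emph{Non-linear elliptic and parabolic
equations involving measure data}, J. Funct. Anal. \textbf{87} (1989),
149--169.

\bibitem{ChaeWeng}
D.~Chae and S.~Weng, \emph{Liouville type theorems for the steady axially
symmetric Navier--Stokes and magnetohydrodynamic equations}, Discrete
Contin. Dyn. Syst. \textbf{36} (2016), 5267--5285.

\bibitem{ChaeWolf}
D.~Chae and J.~Wolf, \emph{On Liouville type theorems for the steady
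Navier--Stokes equations in $\R^3$}, J. Differential Equations
\textbf{261} (2016), 5541--5560.

\bibitem{CF}
R.~R. Coifman and C.~Fefferman, \emph{Weighted norm inequalities for
maximal functions and singular integrals}, Studia Math. \textbf{51}
(1974), 241--250.

\bibitem{FP}
A.~Fannjiang and G.~Papanicolaou, \emph{Convection enhanced diffusion for
periodic flows}, SIAM J. Appl. Math. \textbf{54} (1994), 333--408.

\bibitem{Galdi}
G.~P. Galdi, \emph{An Introduction to the Mathematical Theory of the
Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{KNSS}
G.~Koch, N.~Nadirashvili, G.~Seregin, and V.~\v Sver\'ak, \emph{Liouville
theorems for the Navier--Stokes equations and applications}, Acta Math.
\textbf{203} (2009), 83--105.

\bibitem{KPR}
M.~Korobkov, K.~Pileckas, and R.~Russo, \emph{The Liouville theorem for the
steady-state Navier--Stokes problem for axially symmetric 3D solutions in
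absence of swirl}, J. Math. Fluid Mech. \textbf{17} (2015), 287--293.

\bibitem{KTW}
H.~Kozono, Y.~Terasawa, and Y.~Wakasugi, \emph{A remark on Liouville-type
theorems for the stationary Navier--Stokes equations in three space
dimensions}, J. Funct. Anal. \textbf{272} (2017), 804--818.

\bibitem{LiuLuo}
C.~Liu and W.~Luo, \emph{Liouville theorems for the stationary
Navier--Stokes equations under partial component conditions},
arXiv:2610.34780 (2026).

\bibitem{Llerena}
D.~Llerena, \emph{Euler--Reynolds limits and Liouville criteria for
stationary Navier--Stokes solutions in $\R^3$}, arXiv:2612.14116 (2026).

\bibitem{ONeil}
R.~O'Neil, \emph{Convolution operators and $L(p,q)$ spaces}, Duke Math. J.
\textbf{30} (1963), 129--142.

\bibitem{Stein}
E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of
Functions}, Princeton University Press, 1970.

\bibitem{Wang}
W.~Wang, \emph{Remarks on Liouville type theorems for the 3D steady axially
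symmetric Navier--Stokes equations}, J. Differential Equations
\textbf{266} (2019), 6507--6524.

\bibitem{WangYang}
W.~Wang and G.~Yang, \emph{New decay estimates and Liouville type theorems
for the 3D axisymmetric stationary Navier--Stokes equations},
arXiv:2608.06040 (2026).

\bibitem{Wu}
W.~Wu, \emph{Beyond the $L^{9/5}$ vorticity criterion in the stationary
Navier--Stokes Liouville problem}, arXiv:2608.22471 (2026).

\bibitem{Zhao}
N.~Zhao, \emph{A Liouville type theorem for axially symmetric
$D$-solutions to steady Navier--Stokes equations}, Nonlinear Anal.
\textbf{187} (2019), 247--258.

\end{thebibliography}
\end{document}
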